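\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Gap Theorems for Bach-flat 4-manifolds]{A Short Proof of the Conformal Gap Theorems for Bach-flat 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{Zh}, S. Zhang characterized $(\mathbb{CP}^2,g_{FS})$ and $(\mathbb{S}^2\times\mathbb{S}^2,g_{prod})$ among Bach-flat $4$-manifolds by a pinching condition on the Weyl energy. We give one short proof of both theorems from textbook tools. The pinching makes a second conformal metric, defined by a linear eigenvalue problem, almost Einstein. A local computation of Brinkmann then both excludes curvature concentration and identifies the limit.
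\end{abstract}

\maketitle

\section{Introduction}
In \cite{CQY}, Chang, Qing and Yang proved a gap theorem for Bach-flat conformal classes near that of the round sphere; see \cite{LQS} for a shorter argument. Zhang \cite{Zh} obtained the analogous results for $\mathbb{CP}^2$ and $\mathbb{S}^2\times\mathbb{S}^2$, in terms of an invariant introduced in \cite{CGZ}. The purpose of this article is to simplify the proofs of Zhang's theorems. We first fix the notation.

Let $(M^4,g)$ be a closed, connected, oriented Riemannian four-manifold. We write $R$ for the scalar curvature, $E$ for the trace-free Ricci tensor, $P$ for the Schouten tensor and $W=W^++W^-$ for the Weyl tensor. The norm $\|W\|$ is that of an endomorphism of $\Lambda^2$. Let $Y=Y(M^4,[g])$ be the Yamabe constant, and put
\begin{equation}\label{S}
S=96\int\sigma_2(P)\,dv=\int\left(R^2-12|E|^2\right)dv,\qquad w^\pm=\sqrt{24}\,\|W^\pm\|.
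\end{equation}
The Chern-Gauss-Bonnet formula then takes the form
\begin{equation}\label{CGB}
192\pi^2\chi(M)=S+\int\left((w^+)^2+(w^-)^2\right)dv,
\end{equation}
so $S$ is conformally invariant. Following \cite{CGZ}, let $\mathcal{Y}_2^+(M^4)$ be the set of metrics with $Y>0$ and $S>0$, and for such a metric set
\begin{equation}\label{beta}
\beta(M^4,[g])=\frac{\int\|W\|^2dv}{\int\sigma_2(P)\,dv}=\frac{4}{S}\int\left((w^+)^2+(w^-)^2\right)dv.
\end{equation}
The Fubini-Study metric $g_{FS}$ has $\beta=4$. The product $g_{prod}$ of two round spheres of equal radius has $\beta=8$.

\begin{thmA}
There is a universal $\epsilon_1>0$ with the following property. If $b_2^+(M^4)>0$ and $g\in\mathcal{Y}_2^+(M^4)$ is a Bach-flat metric with
\[\beta(M^4,[g])<4(1+\epsilon_1),\]
then $(M^4,g)$ is conformally equivalent to $(\mathbb{CP}^2,g_{FS})$.
\end{thmA}

\begin{thmB}
There is a universal $\epsilon_2>0$ with the following property. If $b_2^+(M^4)>0$, $b_2^-(M^4)>0$ and $g\in\mathcal{Y}_2^+(M^4)$ is a Bach-flat metric with
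\[\beta(M^4,[g])<8(1+\epsilon_2),\]
then $(M^4,g)$ is conformally equivalent to $(\mathbb{S}^2\times\mathbb{S}^2,g_{prod})$.
\end{thmB}

These are Theorems A and B of \cite{Zh}. The statements there also assume a lower bound on $\beta$ and, in Theorem B, that $b_2^+=b_2^-$. We shall not need these assumptions.

In \cite{Zh} the two theorems have separate proofs. Theorem A rests on the modified Yamabe problem of \cite{Gur00}, the estimates of \cite{CGZ}, a chain of integral inequalities for $E$, $W^+$ and $W^-$, and Poon's classification theorem \cite{Po}. Theorem B is proved by passing to a limit, a method which Zhang notes would also give Theorem A. It uses the gap theorem of \cite{CQY} to fix the topology, the theory of Tian and Viaclovsky \cite{TV05a}\cite{TV05b} to obtain limits, and a gap theorem for complete Ricci-flat manifolds \cite{LQS} to exclude bubbles. The limit is then identified by Theorem C of \cite{CGZ}, and the rigidity theorem of \cite{GV} ends the proof. Lai's recent work \cite{Lai} on the diffeomorphism type, without Bach-flatness, excludes bubbles in the same way: it combines the threshold $Y(\mathbb{S}^4)/\sqrt2$ with the ALE structure theorem of \cite{BKN}.

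We keep the outline of taking a limit and showing that it is isolated, but use none of the results just listed. The new step is to carry a second conformal metric to the limit. Rescale a sequence of Yamabe metrics so that $\max|Rm|=1$, and solve a linear equation of the form $-6\Delta u+Ru=t\,w^+u$. The pinching makes both $g$ and $u^2g$ Einstein in the limit, and forces $t\to1$. In dimension four this implies that $u$ is locally constant where $W\neq0$, and the equation gives
\[w^+\leq R.\]
The same bound holds for $w^-$. These two pointwise inequalities show that the limit is compact and that its harmonic two-forms are parallel, so it is the model space. They also give, in a few lines, the spectral gap which isolates it.

Our analytic tools are the solution of the Yamabe problem, Cheeger-Gromov compactness under a pointwise curvature bound, and linear elliptic estimates.

\section{Preliminaries}
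The material in this section is standard; see \cite{Be} for the curvature formulas and \cite{GT} for the elliptic estimates. Our conventions are that $\Delta=\nabla^k\nabla_k$, that $R_{ijij}$ is a sectional curvature, and that $\nabla_0^2$ is the trace-free Hessian.

For $\widetilde g=u^2g$ we have $\widetilde w^\pm=u^{-2}w^\pm$ and
\begin{equation}\label{conf}
\widetilde R=u^{-3}(-6\Delta u+Ru),\qquad \widetilde E=E+2u\nabla_0^2(u^{-1}).
\end{equation}
Every conformal class contains a Yamabe metric, for which $R$ is constant and $\int R^2dv=Y^2$. Moreover $Y\leq Y(\mathbb{S}^4)=8\sqrt6\pi$; see \cite{LP}. If $g\in\mathcal{Y}_2^+(M^4)$, then $\chi(M)\geq1$ by (\ref{CGB}). Hence (\ref{S})--(\ref{beta}) give
\begin{equation}\label{bounds}
48\pi^2\leq S\leq Y^2\leq384\pi^2\qquad\text{whenever }\beta\leq12.
\end{equation}

Since $W^\pm$ is trace-free, its eigenvalues are at most $\sqrt{2/3}\,\|W^\pm\|=w^\pm/6$. The Hodge Laplacian on $\Lambda^2_\pm$ is
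\begin{equation}\label{Hodge}
dd^*+d^*d=\nabla^*\nabla+\frac R3-2W^\pm.
\end{equation}
Therefore every harmonic section $\omega$ of $\Lambda^2_\pm$ satisfies
\begin{equation}\label{Bochner}
\int\left(|\nabla\omega|^2+\frac13(R-w^\pm)|\omega|^2\right)dv\leq0.
\end{equation}

A metric is Bach-flat if $\nabla^k\nabla^lW_{ikjl}+\frac12R^{kl}W_{ikjl}=0$, a conformally invariant condition. Write $W(h)_{ij}=W_{ikjl}h^{kl}$. When $R$ is constant, the Bianchi identities give $\dv E=0$ and turn the Bach equation into (see \cite{CGY03})
\begin{equation}\label{Bach}
\nabla^*\nabla E+\frac R3E-2W(E)+2E^2-\frac12|E|^2g=0.
\end{equation}

\begin{lemma}\label{compactness}
Let $(M_j^4,g_j,p_j)$ be closed pointed Bach-flat manifolds of constant scalar curvature, with $|Rm|\leq1$ and $Y\geq c>0$. Then a subsequence converges smoothly, in the pointed sense, to a complete manifold.
\end{lemma}

\begin{proof}
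Apply $Y\|\phi\|_{L^4}^2\leq\int(6|\nabla\phi|^2+R\phi^2)\,dv$ to a cutoff function. Together with volume comparison, this gives
\[c\,vol(B_1(x))^{1/2}\leq C\,vol(B_2(x))\leq C'vol(B_1(x)).\]
So the volumes of unit balls are bounded below, and hence so is the injectivity radius \cite{CGT}. There are then harmonic coordinates on balls of a fixed size, in which $g_j$ is bounded in $W^{2,q}$ for each $q<\infty$ \cite[Chapter 11]{Pe}. Since $E$ is bounded, interior $L^q$ estimates for (\ref{Bach}) bound it in $C^{1,\alpha}$. Schauder estimates, applied alternately to $g^{ab}\partial_a\partial_bg=-2Ric+Q(g,\partial g)$ and to (\ref{Bach}), now bound all derivatives of $g_j$. The Cheeger-Gromov compactness theorem applies.
\end{proof}

We shall also use the divergence-free gauge of Ebin \cite{Eb}.

\begin{lemma}\label{gauge}
Suppose $g_j\to g$ smoothly on a closed manifold. Then for large $j$ there are $C^{3,\alpha}$ diffeomorphisms $\varphi_j$ such that $k_j=\varphi_j^*g_j-g$ satisfies $\dv_gk_j=0$ and $k_j\to0$ in $C^{2,\alpha}$.
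\end{lemma}

\begin{proof}
Consider $(V,g')\mapsto\dv_g\left((\exp V)^*g'\right)\in C^{1,\alpha}$, for vector fields $V\in C^{3,\alpha}$ and metrics $g'\in C^5$. Its values are $L^2$-orthogonal to the Killing fields of $g$. Its derivative in $V$ at $(0,g)$ is $V\mapsto\dv_g\mathcal{L}_Vg$, a self-adjoint elliptic operator whose kernel consists of the Killing fields. Apply the implicit function theorem on their orthogonal complement.
\end{proof}

\section{An Auxiliary Conformal Metric}
This section contains the two lemmas on which the proof turns. The first is a linear version of Gursky's argument in \cite{Gur00}, and its last assertion is his inequality from \cite{Gur98}.

\begin{lemma}\label{auxiliary}
Let $g$ be a Yamabe metric on $M^4$ with $Y>0$, and suppose $b_2^+(M^4)>0$. For every smooth function $f>w^+$ there are a number $t\in(0,1)$ and a smooth function $u>0$ such that
\begin{equation}\label{eigen}
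-6\Delta u+Ru=tfu
\end{equation}
and
\begin{equation}\label{chain}
S+12\int|E|^2dv\ \leq\ S+12\int\left|E+2u\nabla_0^2(u^{-1})\right|^2dv\ =\ t^2\int f^2dv.
\end{equation}
In particular $\int(w^+)^2dv\geq S$. The same statements hold for $w^-$ if $b_2^-(M^4)>0$.
\end{lemma}

\begin{proof}
Let $t>0$ be the first eigenvalue of $-6\Delta+R$ with weight $f$, and let $u>0$ be a corresponding eigenfunction. By (\ref{conf}), the metric $\widetilde g=u^2g$ has $\widetilde R=tfu^{-2}$. If $t\geq1$, then $\widetilde R>\widetilde w^+$, and (\ref{Bochner}) for $\widetilde g$ gives $b_2^+=0$. Hence $t<1$.

By the definition of $Y$ and the Cauchy-Schwarz inequality,
\[\int R^2dv=Y^2\leq\int\widetilde R^2\,dv_{\widetilde g}=t^2\int f^2dv.\]
This is (\ref{chain}), because $g$ and $\widetilde g$ have the same $S$ and $|\widetilde E|^2_{\widetilde g}\,dv_{\widetilde g}=|\widetilde E|_g^2\,dv_g$. For the last inequality, take $f=((w^+)^2+\tau)^{1/2}$ and let $\tau\downarrow0$. Reversing the orientation gives the statements for $w^-$.
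\end{proof}

The second lemma is due to Brinkmann \cite{Br}. It is local, so it requires no information about the geometry at infinity.

\begin{lemma}\label{Brinkmann}
Let $v$ be a $C^2$ function on an oriented Einstein four-manifold, with $\nabla_0^2v=0$. Then $dv=0$ at every point where $W\neq0$.
\end{lemma}

\begin{proof}
Write $\nabla^2v=\psi g$. Taking the divergence in the sense of distributions gives $d\psi=4\,d\psi+\frac R4dv$, that is, $d\psi=-\frac R{12}dv$. In particular $v$ is smooth, and
\[Rm(U,V)\nabla v=(U\psi)V-(V\psi)U=\frac R{12}\left(\langle V,\nabla v\rangle U-\langle U,\nabla v\rangle V\right).\]
The right side is the contribution of the scalar curvature part of $Rm$, so $W(U,V)\nabla v=0$. Thus $\nabla v$ lies in the kernel of every two-form in the image of $W^+$ or $W^-$. A nonzero self-dual or anti-self-dual two-form is nondegenerate, and the lemma follows.
\end{proof}

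\section{Proofs of Main Theorems}
We treat both theorems at once. Put $m=1$ for Theorem A and $m=2$ for Theorem B. Call the sign $+$ \emph{active} if $m=1$, and call both signs active if $m=2$.

Suppose the theorem in question is false. Then there are Bach-flat manifolds $(M_j^4,g_j)$, none conformally equivalent to the model, such that $g_j\in\mathcal{Y}_2^+(M_j^4)$, $b_2^\pm(M_j)>0$ for each active sign, and $\beta_j<4m+1/j$. Choose $g_j$ to be a Yamabe metric, scaled so that
\[\max|Rm_{g_j}|=|Rm_{g_j}|(p_j)=1\]
for some $p_j\in M_j$. We pass to subsequences without further comment.

\subsection{Convergence to the model}
By (\ref{bounds}), the numbers $S_j$ and $Y_j$ lie between fixed positive constants. So (\ref{beta}) gives
\[\int(w_j^+)^2dv+\int(w_j^-)^2dv\leq mS_j+o(1).\]
By Lemma \ref{auxiliary}, each of the $m$ active signs contributes at least $S_j$ to the left side. Hence $\int(w_j^\pm)^2dv=S_j+o(1)$ for each active sign, and $\int(w_j^-)^2dv\to0$ if $m=1$.

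Fix an active sign. Apply Lemma \ref{auxiliary} to $f_j=((w_j^\pm)^2+\tau_j)^{1/2}$, where $\tau_j>0$ tends to zero so fast that $\tau_j\,vol(M_j)\to0$. Normalize the eigenfunction by $u_j(p_j)=1$. Since $t_j<1$ and $\int f_j^2dv=S_j+o(1)$, we read off from (\ref{chain}) that
\begin{equation}\label{small}
t_j\to1,\qquad\int|E_j|^2dv\to0,\qquad\int\left|u_j\nabla_0^2(u_j^{-1})\right|^2dv\to0.
\end{equation}

By Lemma \ref{compactness}, $(M_j,g_j,p_j)$ converges smoothly to a complete connected manifold $(N,g,p)$, which inherits an orientation. The limit is Einstein by (\ref{small}). It has $R\geq0$ and $|Rm|(p)=1$, and $W^-\equiv0$ if $m=1$.

The potentials $R_j-t_jf_j$ in (\ref{eigen}) are uniformly bounded and converge locally uniformly to $R-w^\pm$. By the Harnack inequality and interior $L^q$ estimates, $u_j$ converges in $C^1_{loc}$, and weakly in $W^{2,q}_{loc}$, to a positive function $u$ on $N$. From (\ref{eigen}) and (\ref{small}),
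\begin{equation}\label{limit}
-6\Delta u+Ru=w^\pm u,\qquad\nabla_0^2(u^{-1})=0.
\end{equation}
Since $w^\pm$ is locally Lipschitz, $u$ is of class $C^2$. Lemma \ref{Brinkmann} shows that $u$ is locally constant on the open set $\{w^\pm>0\}$. On that set, the first equation in (\ref{limit}) says that $w^\pm=R$. This applies to each active sign, and $w^-\equiv0$ if $m=1$. In both cases we conclude that
\begin{equation}\label{key}
w^+\leq R\quad\text{and}\quad w^-\leq R\quad\text{on }N.
\end{equation}

If $R=0$, then (\ref{key}) makes $g$ flat, contrary to $|Rm|(p)=1$. So $R>0$, and $N$ is compact by Myers' theorem. For large $j$ we may therefore identify $M_j$ with $N$ as an oriented manifold, in such a way that $g_j\to g$ smoothly. From now on we rescale $g_j$ and $g$ to have $R=12$; the convergence is unaffected.

By (\ref{Bochner}) and (\ref{key}), every harmonic two-form on $(N,g)$ is parallel. Since $b_2^+(N)>0$, the metric $g$ is K\"ahler-Einstein. Let $\omega$ be its K\"ahler form. As on any K\"ahler surface with $R=12$,
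\begin{equation}\label{Kahler}
W^+\omega=2\omega,\qquad W^+=-Id\ \text{ on }\omega^\perp\subset\Lambda^2_+.
\end{equation}

If $m=1$, then also $W^-=0$, so $g$ has constant positive holomorphic sectional curvature. By Synge's theorem $N$ is simply connected. Hence $(N,g)$ is homothetic to $(\mathbb{CP}^2,g_{FS})$.

If $m=2$, there is also a parallel anti-self-dual form $\omega'$ with $|\omega'|=|\omega|$. The kernels of $\omega\pm\omega'$ split $TN$ into two parallel oriented plane fields. So the universal cover is a product of two spheres of curvature $3$. A deck transformation preserves each factor and its orientation. It is thus a pair of rotations, has a fixed point, and must be the identity. Hence $(N,g)$ is homothetic to $(\mathbb{S}^2\times\mathbb{S}^2,g_{prod})$.

\subsection{The model is isolated}
It remains to prove that $g_j$ is isometric to $g$ for large $j$. Let
\[(Lh)_{ij}=(\nabla^*\nabla h)_{ij}+6h_{ij}-2R_{ikjl}h^{kl}\]
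be the Lichnerowicz Laplacian of $g$ on symmetric two-tensors. It commutes with the trace. It annihilates parallel tensors, since its zeroth order term is a contraction of $[\nabla,\nabla]h$. On trace-free tensors,
\begin{equation}\label{L}
Lh=\nabla^*\nabla h+8h-2W(h).
\end{equation}

The eigenvalues $R/3=4$ and $R/2=6$ are the ones singled out by Kobayashi \cite{Kob} and Gursky-Viaclovsky \cite{GV}, and it is known that they do not occur on the two models; see also \cite{Koi}. We deduce this directly from (\ref{key}), using Koiso's splitting into Hermitian and skew-Hermitian parts \cite[Chapter 12]{Be}.

\begin{lemma}\label{spectrum}
Suppose $\tr h=0$, $\dv h=0$ and $Lh=\mu h$ on $(N,g)$, where $0<\mu\leq6$. Then $h=0$.
\end{lemma}

\begin{proof}
Composition of skew-symmetric endomorphisms identifies $\Lambda^2_+\otimes\Lambda^2_-$ with the bundle of trace-free symmetric tensors. Under this identification, $h\mapsto W(h)$ is $W^+\otimes Id+Id\otimes W^-$. Indeed, in a suitable frame a pair of eigenforms with eigenvalues $\lambda^\pm$ is $e^1\wedge e^2\pm e^3\wedge e^4$. Their composition is $\mathrm{diag}(-1,-1,1,1)$, on which $W$ acts by $2W_{1212}=\lambda^++\lambda^-$.

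Write $h=\omega\otimes\eta+h'$, where $\eta\in\Lambda^2_-$ and $h'\in\omega^\perp\otimes\Lambda^2_-$. By (\ref{Hodge}), (\ref{Kahler}) and (\ref{L}),
\[L(\omega\otimes\eta)=\omega\otimes(dd^*+d^*d)\eta,\qquad Lh'=\left(\nabla^*\nabla+10-2\,Id\otimes W^-\right)h'.\]
In particular $L$ preserves the splitting, so $Lh'=\mu h'$. By (\ref{key}) the eigenvalues of $W^-$ are at most $2$, whence
\[\int\left(|\nabla h'|^2+6|h'|^2\right)dv\leq\mu\int|h'|^2dv.\]
Thus $h'$ is parallel, and so $Lh'=0$ and $\dv h'=0$. Then $\dv(\omega\otimes\eta)=0$, which means $d^*\eta=0$ because $\omega$ is parallel and nondegenerate. A coclosed anti-self-dual form is harmonic, so $L(\omega\otimes\eta)=0$ too. Therefore $\mu h=Lh=0$.
\end{proof}

We first show that $g_j$ is Einstein for large $j$. Otherwise set $h_j=E_j/\max|E_j|$. This tensor is trace-free and divergence-free for $g_j$. By (\ref{Bach}) it satisfies, with respect to $g_j$,
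\[\nabla^*\nabla h_j+4h_j-2W(h_j)+2E_jh_j-\frac12\langle E_j,h_j\rangle g_j=0.\]
The coefficients of this linear system converge smoothly, and $E_j\to0$. By elliptic estimates, $h_j$ converges smoothly to a nonzero tensor $h$ with $\tr h=0$, $\dv h=0$ and $Lh=4h$. This contradicts Lemma \ref{spectrum}.

Now take $k_j$ from Lemma \ref{gauge}, and put $a_j=\|k_j\|_{C^{2,\alpha}}\to0$. We have $a_j\neq0$, since $g_j$ is not isometric to $g$. On divergence-free tensors, the linearization of $2Ric$ at $g$ is $k\mapsto Lk-\nabla^2\tr k$. The equation $Ric(g+k_j)=3(g+k_j)$ therefore gives
\begin{equation}\label{linearized}
\left\|Lk_j-6k_j-\nabla^2\tr k_j\right\|_{C^{\alpha}}\leq Ca_j^2.
\end{equation}
Taking the trace, we get $\|(\Delta+3)\tr k_j\|_{C^\alpha}\leq Ca_j^2$. The operator $\Delta+3$ is invertible, because the nonzero eigenvalues of $-\Delta$ are at least $4$ by the Lichnerowicz estimate. Hence
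\[\|\tr k_j\|_{C^{2,\alpha}}\leq Ca_j^2,\qquad\text{and then}\qquad\|Lk_j-6k_j\|_{C^\alpha}\leq Ca_j^2\]
by (\ref{linearized}). The Schauder estimate gives $a_j\leq C(a_j^2+\|k_j\|_{C^0})$. So $k_j/a_j$ converges in $C^2$ to a nonzero tensor $h$ with $\tr h=0$, $\dv h=0$ and $Lh=6h$. This again contradicts Lemma \ref{spectrum}, and Theorems A and B are proved.\qed

\begin{remark}
The same argument covers the sphere. Suppose $b_2(M_j)=0$ and $\beta_j\to0$. Then $\chi(M_j)=2$, and (\ref{CGB}) and (\ref{bounds}) show that $W_j$ and $E_j$ tend to zero in $L^2$. The limit is a round $\mathbb{S}^4$, on which $L\geq8$ on trace-free tensors by (\ref{L}). This bound replaces Lemma \ref{spectrum}.
\end{remark}

\begin{remark}
Since we argue by contradiction, we obtain no numerical value for $\epsilon_1$ or $\epsilon_2$. None is given in \cite{Zh} either, although a value of $\epsilon_1$ could in principle be extracted from the integral estimates there.
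\end{remark}

\end{document}
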